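# Long-range order and strict incompressibility of polaritons in a flat band

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of a flat-band Jaynes-Cummings-Hubbard chain with photon loss and narrow-band pumping, in the limit where only resonant many-body states are populated. These states far outnumber the familiar products of non-overlapping plaquettes, and they give rise to a sharp transition when the ratio $z$ of gain to loss crosses one. An open chain becomes strictly incompressible at filling $1/6$, with a number variance that stays finite as the chain grows. A ring develops true long-range coherence, with a condensate of exactly $(z-1)/(z+1)$ photons per unit cell. A matched coherent drive then produces a period-doubled Bragg peak in the intensity correlations. Crystalline order thus coexists with condensation in one dimension, at finite pump strength and with on-site nonlinearities only. The results are proved for every ratio of light-matter coupling to hopping.

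---

Arrays of cavities and qubits support many-body states of light that persist only while a pump replaces the lost photons [1,2]. The spectrum of the pump helps to decide which state forms. A narrow-band pump adds photons only as long as they cost no interaction energy [3,4], a principle that has been used to stabilize a Mott insulator of microwave photons [5].

Flat bands offer a route to spatial order from local nonlinearities, because no kinetic energy competes with the interaction. In equilibrium, bosons in a flat lowest band form crystals, and doping the kagome crystal is predicted to give a supersolid [6]. An exactly known flat-band ground state is conjectured to condense in three dimensions, although it is disordered on a chain [7]. For driven light, coexisting coherence and density-wave order were predicted for cavities with nearest-neighbor Kerr couplings [8].

Biondi *et al.* [9] studied a coherently driven Jaynes-Cummings-Hubbard (JCH) chain with a flat band. They found an approximate plateau of the filling near $1/12$ and period-doubled correlations of finite range. They also asked whether a flat band can yield a supersolid of light without nearest-neighbor interactions. Biondi, Blatter and Schmidt [10] later applied a narrow-band pump to a chain of Kerr cavities and solved the master equation projected on its flat band. For finite chains, and to first order in the ratio of loss to gain, they obtained density-wave correlations with an algebraic envelope. To our knowledge this is the strongest order reported for these chains.

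Here we apply the pump and projection of Ref. [10] to the Hamiltonian of Ref. [9]. We prove that the plateau of an open chain becomes exactly flat above a finite threshold. On a ring, the same threshold marks the onset of a condensate, whose density we obtain exactly. With a coherent drive added, period-doubled correlations extend to infinite distance. The proofs are given in the supplemental material (SM) below.

The chain contains $N$ qubits Q, each coupled to a cavity A. Neighboring A cavities are linked through a cavity B. We tune the qubits to the B frequency and work in the frame rotating at that frequency, where

$$
H_0=\sum_{j=1}^N\big(\delta\,a_j^\dagger a_j+a_j^\dagger Q_j+Q_j^\dagger a_j\big),\qquad Q_j=g\sigma_j^-+J(b_{j-1}+b_j). \tag{1}
$$

Here $g,J>0$, and $\delta$ is the detuning of the A cavities. In the *open chain* the cavities $b_0$ and $b_N$ are absent. In the *ring*, $b_0\equiv b_N$ and $N$ is odd. (On an even ring the mode $k=\pi$ decouples from the qubits, so nothing can saturate its gain.) The Hamiltonian conserves the excitation number $\hat n$, and the filling is $\nu=\langle\hat n\rangle/3N$.

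The single-particle flat band lies at zero energy and contains the plaquette states created by $\Lambda_j^\dagger=gb_j^\dagger-J(\sigma_j^++\sigma_{j+1}^+)$. For a given $N$ and all but finitely many $\delta$, the zero-energy many-body states accessible to the pump are exactly those in

$$
\mathcal V=\{\psi:\ a_j\psi=Q_j\psi=0\ \text{for all } j\}. \tag{2}
$$

The projected model of Ref. [9] retains the products of non-overlapping plaquettes. These do not exhaust $\mathcal V$. For example, $\Lambda_j^\dagger(\Lambda_j^\dagger-\Lambda_{j-1}^\dagger-\Lambda_{j+1}^\dagger)|{\rm vac}\rangle$ also has zero energy, because its two factors excite different qubits. Similar overlapping states are known in the delta spin chain [11].

The constraints (2) can be solved completely. On the ring, let $b_k$ and $\sigma_k$ be the normalized Fourier modes of $b_j$ and $\sigma_j^-$. The solutions are

$$
\psi=\exp\Big(\sum_k t_k\,b_k^\dagger\sigma_k\Big)\chi,\qquad t_k=-\frac{g}{J(1+e^{-ik})}, \tag{3}
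$$

where $\chi$ is any qubit state without photons. In the open chain, $\chi$ must also be annihilated by $\sum_j(-1)^j\sigma_j^-$. The number of states with $n$ excitations is therefore

$$
d_n^{\rm ring}=\binom Nn,\qquad d_n^{\rm open}=\binom Nn-\binom N{n-1}\quad(n\le N/2), \tag{4}
$$

and the open chain has none with $n>N/2$. The second formula is Dicke's count of dark states [12], which was recently shown to survive photon dressing in a waveguide [13]. For 13 plaquettes (14 qubits) it gives 3432 states, compared with 610 non-overlapping products.

We now let the cavities decay at a rate $\kappa$, and pump the B cavities at a rate $\gamma$ within a narrow band centered on the flat band. Let $\Delta_N$ be the smallest nonzero $|E|$ in the spectrum of $H_0$ with $n\le N+1$. We assume that the rates and the pump bandwidth are small compared with $\Delta_N$. The secular master equation [10,14] then closes on $\mathcal V$:

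$$
\dot\rho=\frac\kappa2\sum_j\mathcal D[b_jP]\rho+\frac\gamma2\sum_j\mathcal D[Pb_j^\dagger]\rho . \tag{5}
$$

Here $P$ projects on $\mathcal V$, and $\mathcal D[L]\rho=2L\rho L^\dagger-L^\dagger L\rho-\rho L^\dagger L$. All our steady-state results refer to this equation, with the coherent drive added below. Every initial state in $\mathcal V$ relaxes to

$$
\rho_z=\frac{z^{\hat n}P}{\sum_n d_nz^n},\qquad z=\gamma/\kappa . \tag{6}
$$

This geometric form was found for the plaquette ladder in Ref. [10]. The new behavior comes from the structure of $P$.

For the open chain, Eqs. (4) and (6) give, as $N\to\infty$,

$$
\nu=\begin{cases}\dfrac{z}{3(1+z)},& z\le1,\\[2mm] \dfrac16,& z\ge1.\end{cases} \tag{7}
$$

The compressibility $\partial\nu/\partial\ln z$ jumps to zero at $z=1$ and remains zero. On the plateau the variance of the *total* excitation number stays finite. For odd $N$,

$$
\langle\hat n^2\rangle-\langle\hat n\rangle^2\to\frac{2z}{(z-1)^2}\qquad(z>1), \tag{8}
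$$

so the Fano factor vanishes as $1/N$. The plaquette ladder alone would give $\nu=(1-1/\sqrt{1+4z})/6$, whose slope is positive at every finite $z$. The equal-occupation estimate of Ref. [9] corresponds to $z=1$. With all resonant states counted, that estimate becomes $1/6$ instead of $(1-1/\sqrt5)/6$.

The ring accepts excitations beyond filling $1/6$. Its number distribution is binomial, with $\nu=z/[3(1+z)]$ and Fano factor $1/(1+z)$. Both are smooth in $z$, and the transition appears in the coherence instead. Let $\mathcal N_M$ be the mean number of B photons in the $M$ modes closest to $k=\pi$, and define

$$
n_c=\max\Big\{0,\frac{z-1}{z+1}\Big\}.
$$

Our central result is that, for all $1\le M<N$,

$$
n_c-\frac{C}{\ln(M+1)}-\frac1{\sqrt N}\ \le\ \frac{\mathcal N_M}{N}\ \le\ n_c+h\Big(\frac MN\Big)+\frac1{\sqrt N}. \tag{9}
$$

Here $h(x)=2\sqrt{x\ln(2e/x)}$, and $C$ depends only on $g/J$. The two bounds meet when first $N$ and then $M$ tend to infinity. For $z>1$, a finite number of modes is thus macroscopically occupied, and the condensate density is exactly $n_c$. In any infinite-volume limit of $\rho_z$, the correlator $G(r)=\langle b_0^\dagger b_r\rangle$ satisfies

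$$
\lim_{r\to\infty}(-1)^rG(r)=n_c . \tag{10}
$$

The mechanism can be read off from Eq. (3), where $t_k$ diverges as $k\to\pi$. A qubit state with $n>N/2$ excitations contains at least $m=2n-N$ unpaired spins, which cannot be dark to a collective lowering operator. The divergence converts these excitations into photons near $k=\pi$. Conversely, removing many more than $m$ photons leads to a sector with far fewer states, so a typical state cannot hold a larger condensate.

The first half of this argument does not involve the pump. For *every* density matrix supported on $\mathcal V$,

$$
\frac1N\sum_{|k-\pi|\le\pi/\ln N}\langle b_k^\dagger b_k\rangle\ \ge\ 6\nu-1-O\Big(\frac{\ln\ln N}{\ln N}\Big). \tag{11}
$$

Any resonant protocol that raises the filling above $1/6$ therefore creates long-range coherence.

We next turn to crystalline order. We add a uniform resonant drive $\sum_j(f_Aa_j^\dagger+f_Bb_j^\dagger+{\rm H.c.})$ to the ring, with

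$$
f_A=-2J\beta,\qquad f_B=\tfrac i2(\kappa-\gamma)\beta,\qquad \beta\ \text{real}. \tag{12}
$$

For these matched amplitudes the driven field has nodes at the A cavities. The steady state is then exactly $\rho_z$ displaced by $b_j\to b_j+\beta$. The intensity correlator of the B cavities becomes

$$
g^{(2)}_{0r}=\frac{\beta^4+2\beta^2\,[\,n_B+{\rm Re}\,G(r)\,]+\langle b_0^\dagger b_r^\dagger b_rb_0\rangle_z}{(\beta^2+n_B)^2}, \tag{13}
$$

where $G$, $n_B=G(0)\le1$ and $\langle\cdots\rangle_z$ are evaluated in $\rho_z$. By Eq. (10), the term containing $G$ oscillates with a period of two unit cells and does not decay. The last term cannot cancel this oscillation.

To quantify the order, let $\tilde g(k)=N^{-1}\sum_re^{-ikr}g^{(2)}_{0r}$, and sum over the $M$ modes $k_l$ closest to $\pi$. We find

$$
W\equiv\liminf_{M\to\infty}\ \liminf_{N\to\infty}\ \sum_{l=1}^M\tilde g(k_l)\ \ge\ \frac{2\beta^2n_c}{(1+\beta^2)^2}. \tag{14}
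$$

The Bragg weight $W$ vanishes for exponentially or algebraically decaying correlations. Here it is positive for every $z>1$ and $\beta\ne0$. The density wave is the beat between the driven field at $k=0$ and the spontaneously formed condensate at $k=\pi$. Taking condensation as the criterion for superfluidity, this is the coexistence sought in Ref. [9], although we do not compute a stiffness.

The condensate is not peculiar to the ring. It appears with the same density in an open chain that ends on a B cavity. On a honeycomb lattice it forms at the Dirac points, and the driven density wave triples the unit cell (see SM).

Finally, we state the limits of these results.

- The limit $N\to\infty$ is taken after the projection. We have no lower bound on $\Delta_N$ and expect it to close with $N$, as it does in Ref. [10]. We make no claim for infinite chains at fixed rates.
- The projector $P$ is nonlocal. Equation (10) therefore does not conflict with the decay of coherence in locally damped one-dimensional condensates [15].
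- The ordered phase requires gain. We have not solved the purely coherent drive simulated in Ref. [9].
- The lower bound in Eq. (9) converges only logarithmically and is uninformative for short chains.

In summary, the complete resonant manifold of the flat-band JCH chain undergoes a sharp transition at filling $1/6$. Depending on the boundary, further excitations are either rejected, which gives strict incompressibility, or collected in a condensate of exactly known density. With a matched drive, the condensate produces true period-doubled long-range order. How the coherence length grows at finite pump bandwidth remains open.

## Supplemental Material

### Resonant manifold

*Zero-energy states.* Fix $n$, and split the finite-dimensional sector into states without and with A photons. In this decomposition

$$
H_0=\begin{pmatrix}0&F^\dagger\\F&\delta\hat n_A+X\end{pmatrix},\qquad Fu=\sum_ja_j^\dagger Q_ju ,
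$$

where $X$ is independent of $\delta$ and $\hat n_A\ge1$. Suppose $H_0(u,v)=0$. Then $F^\dagger v=0$, and hence $\langle v|\delta\hat n_A+X|v\rangle=0$. For $|\delta|>\|X\|$ this forces $v=0$. It follows that $\|Fu\|^2=\sum_j\|Q_ju\|^2=0$, so the kernel is $\mathcal V_n$, the $n$-excitation part of $\mathcal V$.

The space $\mathcal V_n$ lies in the kernel for every $\delta$. The determinant of $H_0$ on its orthogonal complement is thus a nonzero polynomial in $\delta$. Only sectors with $n\le N+1$ can be reached from $\mathcal V$ in one pump event, so only finitely many $\delta$ are exceptional.

*Solution of the constraints.* Let $T_l$ be commuting linear combinations of the $\sigma_j^-$, and put $Y=\sum_lb_l^\dagger T_l$. Then $e^{-Y}(b_l-T_l)e^{Y}=b_l$. The solutions of $(b_l-T_l)\psi=0$ without A photons are therefore $\psi=e^Y\chi$, where $\chi$ is the photon-free component of $\psi$.

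On the ring, $Q_k=g\sigma_k+J(1+e^{-ik})b_k$. For odd $N$ the coefficient of $b_k$ never vanishes, and Eq. (3) follows.

For the open chain, let $S_j=\sum_{i\le j}(-1)^i\sigma_i^-$. Then

$$
\sum_{i\le j}(-1)^iQ_i=gS_j+J(-1)^jb_j\quad(j<N),\qquad \sum_{i\le N}(-1)^iQ_i=gS_N .
$$

The first $N-1$ constraints give $\psi=e^Y\chi$. The last commutes with $Y$ and requires $S_N\chi=0$. Up to local signs, $S_N$ is the total-spin lowering operator. Counting its lowest-weight states gives Eq. (4).

### Steady state

*Stationarity and uniqueness.* Each $b_j$ commutes with the constraints (2), so $B_j=b_jP$ maps $\mathcal V_n$ into $\mathcal V_{n-1}$. Hence $B_j\rho_z=z\rho_zB_j$, and

$$
\kappa B_j\rho_zB_j^\dagger=\gamma\rho_zB_jB_j^\dagger,\qquad \gamma B_j^\dagger\rho_zB_j=\kappa\rho_zB_j^\dagger B_j .
$$

Both $B_jB_j^\dagger$ and $B_j^\dagger B_j$ commute with $\rho_z$, so all terms in Eq. (5) cancel.

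If all $b_j$ annihilate $\psi\in\mathcal V$, then so do all $\sigma_j^-$, and $\psi$ is proportional to the vacuum. Every nonzero $\psi\in\mathcal V_n$ is therefore taken to a nonzero multiple of the vacuum by some product of the $B_j$. Equivalently, the $B_j^\dagger$ generate $\mathcal V$ from the vacuum. An operator commuting with all $B_j$ and $B_j^\dagger$ has the vacuum as an eigenvector, and is consequently a scalar.

Spohn's theorem [16] states that a finite-dimensional Lindblad equation relaxes to a unique state if its jump operators span a self-adjoint set with trivial commutant. This proves Eq. (6).

*Coherent drive.* The shift $b_j\to b_j+\beta$ adds $2J\beta\sum_j(a_j+a_j^\dagger)$ to $H_0$, which cancels the drive $f_A$. The resonant manifold of the driven lattice is thus the displaced $\mathcal V$, and we project on it.

The jump operators become $B_j+\beta$ and $B_j^\dagger+\beta$. For real $\beta$ one has $\mathcal D[L+\beta]\rho=\mathcal D[L]\rho+\beta[L-L^\dagger,\rho]$. Equation (5) therefore acquires the term

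$$
\tfrac12(\kappa-\gamma)\beta\sum_j[B_j-B_j^\dagger,\rho].
$$

The drive $f_B$ is of the order of the rates and enters as $-i\sum_j[f_BB_j^\dagger+f_B^*B_j,\rho]$. With Eq. (12) the two contributions cancel, and Eq. (5) holds in the displaced frame.

*Open chain.* Equation (4) can be written as

$$
d_n=\frac{N-2n+1}{N-n+1}\binom Nn=\frac{N-2n+1}{N+1}\binom{N+1}{n}.
$$

The first prefactor lies between $1/(N+1)$ and 1. Thus $n/N$ concentrates at the maximum of $\binom Nnz^n$ on $n\le N/2$, which gives Eq. (7).

For $z>1$ and odd $N$, put $n_{\max}=(N-1)/2$. By the second expression, $d_{n_{\max}-s}/d_{n_{\max}}$ is at most $s+1$ and tends to $s+1$ at fixed $s$. By dominated convergence, the distribution of $s$ and all its moments converge to those of the weights $(s+1)z^{-s}$. Their variance is Eq. (8). For even $N$ the weights are $(2s+1)z^{-s}$, which adds $z/(z+1)^2$ to the variance.

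### Lower bound on the condensate

We label the modes of the ring by $l=1,\dots,N$ in order of decreasing $|t_k|$, and write $\hat n_l$ for their photon numbers. The momentum $q=k-\pi$ runs over odd multiples of $\pi/N$, so $\pi l/2N\le|q_l|\le\pi l/N$. Since $|t_k|=g/(2J|\sin(q/2)|)$, we have

$$
\big|\ln|t_l|-\alpha\ln(N/l)\big|\le c, \tag{S1}
$$

with $\alpha=1$ and $c=|\ln(g/J)|+\ln\pi$.

Take a normalized $\psi\in\mathcal V_n$ with photon-free component $\chi$, and set $m=\max\{2n-N,0\}$.

*An exact identity.* The operator $\prod_lt_l^{-\hat n_l}$ removes the coefficients $t_k$ from Eq. (3):

$$
\prod_lt_l^{-\hat n_l}\,\psi=\exp\Big(\sum_kb_k^\dagger\sigma_k\Big)\chi=\prod_j(1+b_j^\dagger\sigma_j^-)\,\chi .
$$

The last product maps distinct configurations of $n$ excited qubits to orthogonal vectors of squared norm $2^n$. Therefore

$$
\Big\langle\prod_l|t_l|^{-2\hat n_l}\Big\rangle_\psi=2^n\|\chi\|^2 . \tag{S2}
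$$

*The photon-free weight is small.* The component of $\psi$ with $m$ photons in mode 1 and none elsewhere has squared norm $|t_1|^{2m}\|\sigma_{k_1}^m\chi\|^2/m!$. Up to local phases, $\sqrt N\sigma_{k_1}$ is the total-spin lowering operator $S^-$. If $m>0$, then $\chi$ has $S^z=m/2$, and for each total spin $S\ge m/2$,

$$
(S^-)^m|S,m/2\rangle=\frac{(S+m/2)!}{(S-m/2)!}\,|S,-m/2\rangle .
$$

The coefficient is at least $m!$. Using $N^m/m!\le e^N$, we obtain

$$
1\ge|t_1|^{2m}\frac{m!}{N^m}\|\chi\|^2\ge|t_1|^{2m}e^{-N}\|\chi\|^2 . \tag{S3}
$$

This also holds for $m=0$.

*Jensen's inequality.* Applying $e^{\langle O\rangle}\le\langle e^O\rangle$ to Eq. (S2) and inserting Eq. (S3) gives

$$
\sum_l\langle\hat n_l\rangle\ln|t_l|\ \ge\ m\ln|t_1|-\tfrac12(1+\ln2)N .
$$

We now use Eq. (S1), together with $\sum_l\langle\hat n_l\rangle\le N$ and $m\le N$, to find

$$
\sum_l\langle\hat n_l\rangle\ln(N/l)\ \ge\ m\ln N-C_0N,\qquad C_0=(2c+1)/\alpha .
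$$

The operators $\hat n_l$ conserve $\hat n$. The inequality thus extends to any density matrix on $\mathcal V$, with $m$ replaced by its mean $\bar m$.

Put $\lambda_M=\ln(1+1/M)$, so that $\ln(N/l)=\sum_{M=l}^{N-1}\lambda_M$. Summation by parts yields

$$
\sum_{M=1}^{N-1}\lambda_M\,(\bar m-\mathcal N_M)\le C_0N . \tag{S4}
$$

Since $\mathcal N_M$ is nondecreasing and at most $N$, Eq. (S4) implies, for every $M$,

$$
\mathcal N_M\ln N+N\ln(N/M)\ge\bar m\ln N-C_0N .
$$

Choosing $M=\lfloor N/\ln N\rfloor$ and using $\bar m\ge N(6\nu-1)$ proves Eq. (11).

### Upper bound on the condensate

Let $E$ be any set of $M$ photon modes, with photon number $\hat n_E$. We work in the uniform mixture on $\mathcal V_n$, which is the state $\rho_z$ conditioned on $n$.

A vector has no component with $\hat n_E\ge r$ precisely when it is annihilated by all monomials of degree $r$ in the $b_k$ with $k\in E$. Each monomial maps $\mathcal V_n$ into $\mathcal V_{n-r}$. Such vectors therefore form a subspace of codimension at most $\binom{r+M-1}{M-1}d_{n-r}$. It follows that

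$$
{\rm Prob}(\hat n_E\ge r)\le\binom{r+M-1}{M-1}\frac{d_{n-r}}{d_n}. \tag{S5}
$$

For $r\le n$ the binomial coefficient is at most $\binom{2N}M\le e^{L}$, where $L=M\ln(2eN/M)\ge1$. For $r>n$ the probability is zero.

Write $r=m+s$ and $n'=n-m=\min\{n,N-n\}$. Then $d_n=d_{n'}$, and for $1\le s\le n'$,

$$
\frac{d_{n-r}}{d_n}=\prod_{i=0}^{s-1}\frac{n'-i}{N-n'+i+1}\le\prod_{i=0}^{s-1}\Big(1-\frac{2i+1}{N}\Big)\le e^{-s^2/N}.
$$

Summing the tail probabilities gives

$$
\langle\hat n_E\rangle\le m+\int_0^\infty\min\{1,e^{L-s^2/N}\}\,ds\le m+\sqrt{NL}+\tfrac12\sqrt{\pi N}\le m+2\sqrt{NL}.
$$

After averaging over $n$, we have in $\rho_z$

$$
\langle\hat n_E\rangle\le\bar m+Nh(M/N)\quad\text{for every set } E \text{ of } M \text{ modes}. \tag{S6}
$$

### Long-range order

*Condensate density.* By Eq. (S6), $y_M=\bar m+Nh(M/N)-\mathcal N_M$ is nonnegative. The function $h(x)/x$ is decreasing, so

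$$
\sum_{M=1}^{N-1}\lambda_Mh(M/N)\le\int_0^1\frac{h(x)}x\,dx\le4\sqrt{2+\ln(2e)}<8 .
$$

Equation (S4) then gives $\sum_M\lambda_My_M\le CN$, with $C=C_0+8$. For $M'\le M$ we have $y_{M'}\ge\bar m-\mathcal N_M$. Keeping only these terms of the nonnegative sum, we find

$$
(\bar m-\mathcal N_M)\ln(M+1)\le CN . \tag{S7}
$$

In $\rho_z$ the number $n$ is binomial with parameter $z/(1+z)$. The standard deviation of $2n$ is at most $\sqrt N$, so $|\bar m-Nn_c|\le\sqrt N$. Equations (S6) and (S7) now give Eq. (9).

*Coherence.* Define the measure $\mu_N=N^{-1}\sum_l\langle\hat n_l\rangle\delta_{q_l}$ on the circle. By translation invariance, $(-1)^rG(r)=\int e^{iqr}d\mu_N$. Let $\mu$ be any weak limit of $\mu_N$. The lower bound in Eq. (9) gives $\mu(\{0\})\ge n_c$.

A finite union of open arcs of total length $2\pi x$ contains $xN+O(1)$ modes. By Eq. (S6), its $\mu$-measure is at most $n_c+h(x)$. Since $h$ is increasing, this bound extends to all open sets.

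Any set of zero length, together with the point $q=0$, can be covered by open sets of arbitrarily small length. Hence $\mu$ consists of an atom of weight exactly $n_c$ at $q=0$ and an absolutely continuous part. The Riemann-Lebesgue lemma gives Eq. (10).

*Bragg peak.* Equation (13) follows by substituting $b_j+\beta$ for $b_j$ and dropping the terms that change $\hat n$, whose averages in $\rho_z$ vanish. With $I_k=N^{-1}\sum_je^{-ikj}b_j^\dagger b_j$, the last term in its numerator has the Fourier transform

$$
\frac1N\sum_re^{-ikr}\langle b_0^\dagger b_r^\dagger b_rb_0\rangle_z=\langle I_k^\dagger I_k\rangle_z-\frac{n_B}N\ge-\frac1N .
$$

For $k\ne0$ we therefore have

$$
\tilde g(k)\ge\frac{\beta^2\langle b_k^\dagger b_k+b_{-k}^\dagger b_{-k}\rangle_z-1}{N(\beta^2+n_B)^2}.
$$

We sum over the $M$ modes closest to $\pi$ and apply Eq. (9) to both terms, which is allowed because $|t_k|=|t_{-k}|$. With $n_B\le1$, this proves Eq. (14).

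### Other geometries

Apart from the form (3) of the solutions, the proof of Eq. (9) uses only Eqs. (S1) and (S3).

*Honeycomb lattice.* Place A cavities, each with its qubit, on one sublattice and B cavities on the other. Then

$$
t_k=-\frac{g}{J(1+e^{-ik_x}+e^{-ik_y})},
$$

with $k_x,k_y$ the momenta along the two primitive vectors. The denominator vanishes linearly at the two Dirac points and nowhere else. Take a periodic lattice with $\sqrt N$ cells per side, where $\sqrt N$ is not a multiple of three. The $l$th closest allowed momentum then lies at a distance of order $\sqrt{l/N}$ from these points, so Eq. (S1) holds with $\alpha=1/2$. Equation (S3) is unchanged. Equations (9) and (14) follow for the modes closest to the Dirac points, with $f_A=-3J\beta$.

*Chain ending on a B cavity.* Keep $b_N$ but omit $b_0$. The singular vectors of the bidiagonal hopping matrix replace the Fourier modes, and

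$$
|t_l|=\frac{g}{2J\sin[(2l-1)\pi/(4N+2)]}.
$$

Thus Eq. (S1) holds with $\alpha=1$. Equation (S2) is unchanged, because the singular vectors are orthonormal.

Up to local signs, the lowering operator of mode 1 is $\sum_jw_j\sigma_j^-/\|w\|$, where $w_j=\sin[(N+1-j)\pi/(2N+1)]$ and $\|w\|^2\le N$. We have

$$
\sum_jw_j\sigma_j^-=R^{-1}S^-R,\qquad R=\prod_jw_j^{\sigma_j^+\sigma_j^-}.
$$

The eigenvalues of $R$ lie between $\prod_jw_j$ and 1, and

$$
\prod_jw_j\ge N!\,\Big(\frac{2}{2N+1}\Big)^N\ge\Big(\frac2{3e}\Big)^N .
$$

Equation (S3) therefore holds with an extra factor $[2/(3e)]^{2N}$ on the right. This changes only $C$, and Eq. (9) follows with the same $n_c$.
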